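# KAM stability of Lagrange's triangle without computer algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiang Yu proved, with computer algebra, that invariant tori have density one at a linearly stable Lagrange relative equilibrium of the planar three-body problem, except possibly at five resonant values of the mass parameter. We give a short proof that can be checked by hand. We treat the sides of the triangle as one function on three points, which gives the Birkhoff normal form without computing an eigenvector or a normalising transformation. Non-degeneracy then follows from monotonicity in one variable. We also recover Yu's exponential stability theorems.

## 1. Introduction

Take positive masses with $m_1+m_2+m_3=1$, and put
$$\beta=m_1m_2+m_2m_3+m_3m_1,\qquad q=\frac{27\beta}4,\qquad \tau=\frac{\beta^2}{m_1m_2m_3},\qquad\theta=\tau-4 .$$
We assume the Gascheau–Routh condition $\beta<1/27$, and define $0<x<\frac12<y$ by
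$$x+y=1,\qquad xy=q.$$

Fix the centre of mass and the angular momentum, and factor out rotations. Lagrange's rotating equilateral triangle becomes an equilibrium of an analytic Hamiltonian with three degrees of freedom. In suitable units its frequency vector is $\omega=(1,-\sqrt x,\sqrt y)$.

A resonance of order $l\ge1$ is a relation $k\cdot\omega=0$ with $k\in\mathbb Z^3$ and $\sum|k_j|=l$. If there is none of order at most four, then in Birkhoff coordinates with actions $\rho=(\rho_0,\rho_1,\rho_2)$,
$$H=\text{const}+n(\rho)+B(\rho)+O(|\rho|^{5/2}),\qquad n(\rho)=\omega\cdot\rho,$$
where $B$ is a quadratic form. Let $W$ be its Hessian, and let $\mathcal U_\delta=\{\max_j\rho_j<\delta^2\}$.

**Theorem 1** (cf. Yu [13, Theorems 6.1 and 6.2]). *Suppose that*
$$0<\beta<\tfrac1{27},\qquad \beta\notin\left\{\tfrac1{75},\tfrac{32}{2187},\tfrac{16}{675},\tfrac1{36},\tfrac{64}{1875}\right\}.\tag{1}$$
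*Then invariant quasi-periodic tori fill $\mathcal U_\delta$ apart from a set of relative measure $O(\delta^{1/2})$ as $\delta\to0$. This measure is $O(\delta^{(l-3)/2})$ if there is no resonance of order at most $l$, where $l\ge4$. For almost every $\beta$, and hence for almost all masses, it is $O(\exp(-\delta^{-b}))$ for every $b<1/3$.*

### Previous work

The restricted problem was treated by Leontovich [9] and by Deprit and Deprit-Bartholomé [6]. Meyer and Schmidt [10] obtained tori in the full problem with one sufficiently small mass. Ivanov [8] also studied the unrestricted problem, in a paper I have not been able to consult.

Yu's is the only proof I know for all the masses in (1). It computes $B$ with Mathematica. It then expands the Kolmogorov and isoenergetic determinants into two polynomials in two variables, with coefficients of up to fourteen digits. The decisive fact, that these have no common admissible zero, is reported as the outcome of a further computation.

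### What is new

1. We derive $B$ by hand, symmetrically in the masses, from two quadratic relations and identities for $2\times2$ matrices (Sections 3 and 4). The result agrees with Yu's coefficients, but we use nothing from [13].
2. We expand neither determinant. Their simultaneous vanishing forces an explicit vector into $\ker W$, and crude inequalities exclude this (Lemma 3).

There are two small by-products. The exponent $1/3$ in the radius $\delta$, which is $1/6$ in the actions, improves Yu's $1/7$. Also, signs alone show that exponential stability holds for all masses in (1) with $\beta>1/36$.

### The quoted theorem

Like Yu, we use the standard KAM theorem at an elliptic equilibrium of an analytic Hamiltonian [1, 5, 12]; see also [2, §6.3]. Call $\omega$ *$\upsilon$-Diophantine* if $\inf_{k\ne0}|k|^\upsilon|k\cdot\omega|>0$.

**Theorem K.** *Suppose that there is no resonance of order at most $l$, where $l\ge4$, and that at least one of*
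$$\det W,\qquad\det\begin{pmatrix}W&\omega\\ \omega^T&0\end{pmatrix}\tag{2}$$
*is nonzero. Then the complement of the invariant tori has relative measure $O(\delta^{(l-3)/2})$ in $\mathcal U_\delta$. If $\omega$ is $\upsilon$-Diophantine, this measure is $O(\exp(-\gamma\delta^{-1/(\upsilon+1)}))$ for some $\gamma>0$.*

## 2. Proof of Theorem 1 from the normal form

The numbers $1>\sqrt y>\sqrt x$ are the sides of a right triangle. A resonance of order at most four between two of them requires $1/\sqrt x$ or $\sqrt{y/x}$ to be $2$ or $3$. By the strict triangle inequality, the only one involving all three is $2\sqrt y=1+\sqrt x$. The resonant values are therefore $x=\frac1{10},\frac19,\frac15,\frac14,\frac9{25}$, which are those excluded by (1). Assume (1) from now on.

Rescale two of the actions by $\rho_1=2\sqrt x\,(y-x)I_1$ and $\rho_2=2\sqrt y\,(y-x)I_2$. Then
$$n=\rho_0-2(y-x)(xI_1-yI_2).\tag{3}$$

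**Proposition 2.** *We have $\theta\ge-3\beta$, so that $\tau>3$. The normal form is $B=-\frac32n^2+qR$, where*
$$R=\rho_0\big(\chi(x)I_1+\chi(y)I_2\big)+\tfrac14\varphi(x)I_1^2+\psi I_1I_2+\tfrac14\varphi(y)I_2^2,$$
$$\chi(X)=\frac{7-6X}{4X-1},\qquad \psi=\frac23\cdot\frac{(64q+43)\theta+88+713q-180q^2}{25q-4},$$
$$\varphi(X)=\frac1{9(5X-1)}\left(\tau P_1(X)+\frac{4XP_2(X)}{4X-1}\right),$$
$$P_1=-124X^2+696X-81,\qquad P_2=524X^3-228X^2+69X-5 .$$

We prove this in Sections 3 and 4. Since $\theta>-1$ and $0<q<\frac14$, the numerator of $\psi$ is positive. Hence $\psi>0$ when $x>\frac15$.

**Lemma 3.** *The determinants (2) do not both vanish.*

*Proof.* Suppose they do. Then some real $\rho\ne0$ satisfies $W\rho=0$ and $n(\rho)=0$. Indeed, take a nonzero $v\in\ker W$. If $\omega\cdot v=0$, use $v$. Otherwise take $(\rho,\lambda)\ne0$ with $W\rho+\lambda\omega=0$ and $\omega\cdot\rho=0$; pairing with $v$ gives $\lambda=0$.

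At this $\rho$ we have $\nabla R=0$. Put $g(X)=(4X-1)(6X+1)$, so that
$$\chi(x)g(x)=\chi(y)g(y)=7+36q.$$
The equations $\partial R/\partial\rho_0=0$ and $n=0$ determine $\rho$ up to scale:
$$I_1=g(x),\qquad I_2=-g(y),\qquad\rho_0=2(y-x)(21-68q).$$
The equations $I_j\,\partial R/\partial I_j=0$ now read
$$\varphi(x)g(x)^2+\Gamma\;=\;2\psi\,g(x)g(y)\;=\;\varphi(y)g(y)^2-\Gamma,\tag{4}$$
where
$$\Gamma=2\rho_0(7+36q)=4(y-x)(147+280q-2448q^2)<624(y-x).$$

Write $\varphi g^2=(6X+1)^2V$, with
$$V(X)=\frac19\cdot\frac{4X-1}{5X-1}\,\big[\tau(4X-1)P_1(X)+4XP_2(X)\big].$$
The polynomial $P_2$ is increasing, because $P_2'$ has negative discriminant, and $0<P_2(\frac15)<4$. On $[\frac14,1]$, each of $(4X-1)/(5X-1)$, $4X-1$, $P_1$ and $P_2$ is nonnegative and increasing. So $V$ increases there, and
$$V(y)>V(\tfrac12)=\frac{472\tau+152}{27}>17\tau>51 .$$
If $x<\frac15$, then $P_1(x)=81(5x-1)+x(291-124x)$ gives
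$$V(x)=9\tau(4x-1)^2+\frac x9\cdot\frac{1-4x}{1-5x}\big[4P_2(x)-\tau(1-4x)(291-124x)\big]<9\tau,$$
since the bracket is less than $16-3\cdot266/5<0$.

Thus $V(x)<V(y)$ whenever $x<\frac15$ or $x>\frac14$. In these cases
$$\varphi(y)g(y)^2-\varphi(x)g(x)^2>\big[(6y+1)^2-(6x+1)^2\big]V(y)=48(y-x)V(y)>2\Gamma,$$
which contradicts (4).

If $\frac15<x<\frac14$, then $\psi>0$ and $g(x)<0<g(y)$, so the middle member of (4) is negative. The right member exceeds $16\cdot51-624>0$. This is again a contradiction. ∎

The next fact is classical (Kubilius, W. M. Schmidt). We include a proof.

**Lemma 4.** *For almost every $\beta$, the vector $\omega$ is $\upsilon$-Diophantine for every $\upsilon>2$.*

*Proof.* Fix $\upsilon>2$ and write $\sqrt x=\sin\vartheta$. Then $F(\vartheta)=k\cdot\omega=k_0+L\cos(\vartheta-\vartheta_k)$, where $L^2=k_1^2+k_2^2$. With the integer $d=L^2-k_0^2$, we have $F'^2=d+F(2k_0-F)$. For large $L$ it follows that $|F'^2-d|<\frac12$ on the set $\{|F|<L^{-\upsilon}\}$.

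- If $d<0$, this set is empty.
- If $d>0$, it has measure $O(L^{-\upsilon}d^{-1/2})$, and $\sum_{|k_0|<L}d^{-1/2}=O(1)$.
- If $d=0$, it has measure $O(L^{-(\upsilon+1)/2})$. Here $k$ is a Pythagorean triple, parametrised up to signs and order by integers $j,a,b$ with $L=j(a^2+b^2)$.

The sum of these measures over $k$ converges. Apply the Borel–Cantelli lemma, discard the countably many resonant $\vartheta$, and let $\upsilon\downarrow2$ along a sequence. ∎

Theorem 1 follows from Theorem K and Lemmas 3 and 4. It remains to prove Proposition 2.

## 3. The triangle as a function on three points

We use the side vectors, as do Broucke and Lass [4], and split off the Kepler motion, as do Meyer and Schmidt [11].

### 3.1 Moments

Let $\mathbf r_k\in\mathbb C$ be the positions, with indices modulo 3. Put $\varepsilon_k=e^{2\pi ik/3}$ and $Z_k=\bar\varepsilon_k(\mathbf r_{k+1}-\mathbf r_{k-1})$. The only constraint, $\sum\varepsilon_kZ_k=0$, says that the function $Z$ lies in the complex span of $1$ and $\varepsilon$.

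Let $\mathbb E$ be the mean with weights $w_k=m_{k-1}m_{k+1}/\beta$. The Lagrangian, divided by $\beta$, is
$$\mathbb E\big(\tfrac12|\dot Z|^2+|Z|^{-1}\big).$$

For distinct $i,j,k$ we have $w_iw_j=m_k/\tau$ and $(\varepsilon_i-\varepsilon_j)^2=-3\bar\varepsilon_k$. Writing variances as sums over pairs gives
$$\mathbb E|\varepsilon-\mathbb E\varepsilon|^2=\frac3\tau,\qquad\mathbb E(\varepsilon-\mathbb E\varepsilon)^2=-\frac3\tau\sum m_k\bar\varepsilon_k .$$
So there is a function $c=\lambda\varepsilon-\kappa$, with complex constants $\lambda,\kappa$ and $|\lambda|^2=\tau/3$, such that
$$\mathbb Ec=0,\qquad\mathbb E|c|^2=1,\qquad\mathbb Ec^2=\alpha:=\sqrt{1-3\beta}.$$

Put $\eta=\lambda^2/\bar\lambda$. The identities $|\varepsilon|^2=1$ and $\varepsilon^2=\bar\varepsilon$ become
$$|c|^2=1-\bar\kappa c-\kappa\bar c,\qquad c^2=\alpha-2\kappa c+\eta\bar c,\qquad |\eta|^2=1+|\kappa|^2=\tau/3.\tag{5}$$
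These determine the moments $\mu_{jk}=\mathbb E\,c^j\bar c^k$. Multiplying by $c$ or $\bar c$ and averaging gives
$$\mu_{21}=-\kappa-\alpha\bar\kappa=\alpha\eta-2\kappa,\qquad\mu_{30}=\eta-2\alpha\kappa .$$
In particular $\alpha\eta=\kappa-\alpha\bar\kappa$. Taking squared moduli and using (5), we get
$$|\kappa|^2=\frac{\theta+1}3,\qquad2\alpha\operatorname{Re}\kappa^2=|\kappa|^2-\alpha^2.\tag{6}$$
Likewise, (5) gives
$$\mu_{22}=1-2\operatorname{Re}(\bar\kappa\mu_{21}),\qquad\mu_{31}=\alpha-\bar\kappa\mu_{30}-\kappa\mu_{21},\qquad\mu_{40}=\alpha^2-2\kappa\mu_{30}+\eta\mu_{21}.$$

Since $\eta,\mu_{21},\mu_{30}$ are real combinations of $\kappa$ and $\bar\kappa$, equation (6) evaluates everything we shall need:
$$\begin{aligned}
|\mu_{30}|^2&=(1-4\beta)\theta+2\beta,&2\alpha\operatorname{Re}(\mu_{30}\bar\mu_{21})&=(2-8\beta)\theta+4\beta-18\beta^2,\\
|\mu_{21}|^2&=(1-\beta)\theta+2\beta,&2\alpha\operatorname{Re}\mu_{21}^2&=(2-5\beta)\theta+4\beta-9\beta^2,\\
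\alpha\operatorname{Re}\mu_{31}&=(1-3\beta)(\theta+1),&2\alpha^2\operatorname{Re}\mu_{40}&=(2-9\beta)\theta+2-27\beta^2,\\
\mu_{22}&=\theta+1+3\beta .
\end{aligned}\tag{7}$$
As $\mu_{22}\ge(\mathbb E|c|^2)^2=1$, we obtain $\theta\ge-3\beta$.

### 3.2 The reduced Hamiltonian

Write $Z=e^{i\vartheta}(r+c\zeta)$, with $r=1+s>0$ and $\zeta\in\mathbb C=\mathbb R^2$. Let $p_r,p$ be the momenta conjugate to $r,\zeta$, and put $\ell=\operatorname{Im}(\bar\zeta p)$. After scaling, reflecting and relabelling if necessary, the angular momentum is $1$ and Lagrange's solution is $Z=e^{it}$. Because $1$ and $c$ are orthonormal,
$$H=\frac{p_r^2+|p|^2}2+\frac{(1-\ell)^2}{2r^2}-\mathbb E\frac1{|r+c\zeta|}.$$

The binomial series gives $\mathbb E|r+c\zeta|^{-1}=r^{-1}+\sum_{j\ge2}u_j(\zeta)r^{-j-1}$, where
$$u_2=\tfrac14|\zeta|^2+\tfrac34\alpha\operatorname{Re}\zeta^2,\qquad u_3=-\tfrac18\operatorname{Re}\big(5\mu_{30}\zeta^3+3\mu_{21}\zeta^2\bar\zeta\big),$$
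$$u_4=\tfrac1{64}\operatorname{Re}\big(35\mu_{40}\zeta^4+20\mu_{31}\zeta^3\bar\zeta+9\mu_{22}|\zeta|^4\big).$$
With $K=\frac12|p|^2-\ell-u_2$ and $G=2\ell+3u_2$, the homogeneous parts of $H$ are
$$H_2=\tfrac12(p_r^2+s^2)+K,\qquad H_3=-s^3+sG-u_3,$$
$$H_4=\tfrac32s^4-3s^2(\ell+2u_2)+\tfrac12\ell^2+4su_3-u_4 .$$

### 3.3 The linear flow

Let $J$ be rotation by a right angle. Put $\Lambda=\frac32\operatorname{diag}(1+\alpha,1-\alpha)$ and $A=3-\Lambda$. Both matrices have trace $3$ and determinant $q$, and $A\Lambda=q$. The linearised equations are
$$\ddot s+s=0,\qquad\ddot\zeta+2J\dot\zeta=\Lambda\zeta.$$
At frequency $a$, the second reads $M(a)\zeta=0$, where
$$M(a)=a^2+\Lambda-2iaJ,\qquad N(a):=\operatorname{adj}M(a)=a^2+A+2iaJ,$$
$$\Delta(a):=\det M(a)=a^4-a^2+q.$$

The roots of $\Delta$ are $\pm\nu_1,\pm\nu_2$, with $\nu_1=-\sqrt x$ and $\nu_2=\sqrt y$. Write $x_j=\nu_j^2$, and let $a,b$ range over the four roots. The Hermitian matrix $N(a)$ has rank one and positive trace. Hence $N(a)=v_av_a^*$, where $M(a)v_a=0$ and we may take $v_{-a}=\bar v_a$. The linear solutions are
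$$\zeta=\sum_av_az_a,\qquad\dot z_a=iaz_a,\qquad z_{-a}=\bar z_a .$$

Put $I_j=|z_{\nu_j}|^2$, and let $\langle\cdot\rangle$ be the average over the three phases. We have $u_2=\frac12\zeta\cdot(\Lambda-1)\zeta$ and $K=\frac12|\dot\zeta|^2-\frac12|\zeta|^2-u_2$. Taking traces against $N(\nu_j)$ gives
$$U:=\langle u_2\rangle=-\sum_j(3-x_j-2q)I_j,\qquad K=\sum_j2x_j(2x_j-1)I_j=\sum_j\nu_j\Delta'(\nu_j)I_j .$$
The action of a mode is its energy divided by its frequency. So $\rho_j=\Delta'(\nu_j)I_j$, as in Section 2, and $n=\rho_0+K$. In the linear coordinates $z_a$, Hamilton's equations are
$$\dot z_a=\frac i{\Delta'(a)}\frac{\partial H}{\partial z_{-a}}.\tag{8}$$

Write a quadratic form in $(\zeta,p)$ as $F=\frac12\sum F_{ab}z_az_b$, with $F_{ab}=F_{ba}$. Along the linear flow $K$ is constant, and
$$\frac{d^2}{dt^2}\frac{|\zeta|^2}2=2K+2\ell+4u_2 .$$
Averaging gives $\langle\ell\rangle=-K-2U$ and $\langle G\rangle=-2K-U$. For $a+b\ne0$ we have $K_{ab}=0$, so $(u_2)_{ab}=-(1+ab)v_a^Tv_b$. The same identity then yields
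$$\ell_{ab}=\big(2-\tfrac12(a-b)^2\big)v_a^Tv_b,\qquad G_{ab}=(1-a^2-ab-b^2)\,v_a^Tv_b.\tag{9}$$
Finally, $|v_a^Tv_b|^2=\operatorname{tr}\big(N(a)N(-b)\big)=2a^2b^2+3(a^2+b^2)+9-2q-8ab$. Thus
$$|v_a^Tv_a|^2=9-4q,\qquad|v_a^Tv_b|^2=12-8ab\quad\text{if }a^2\ne b^2.\tag{10}$$

## 4. Proof of Proposition 2

Let $z$ denote a phase point, and let $X$ be the quadratic Hamiltonian vector field whose time-one map removes $H_3$. The new quartic term is $H_4+\frac12dH_3(X)$, so
$$B=\big\langle H_4+\tfrac12dH_3(X)\big\rangle .$$
If $z(t)$ is a linear solution, then $z+X(z)$ solves the full equations to second order. Thus $X(z(t))$ is the response of the linear system to the force generated by $H_3$. It can be found harmonic by harmonic, as there is no resonance of order at most three.

The force on $s$ is $3s^2-G$. The forces on $(\zeta,p)$ come from $sG$ and $-u_3$. Terms odd in the radial mode average to zero, so $B=B_{\rm rad}+B_{\rm mix}+B_{\rm sh}$, where
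$$B_{\rm rad}=\big\langle\tfrac32s^4-3s^2(\ell+2u_2)+\tfrac12\ell^2-\tfrac12(3s^2-G)(1+\partial_t^2)^{-1}(3s^2-G)\big\rangle,$$
$$B_{\rm mix}=\tfrac12\langle s\,dG(X')\rangle,\qquad B_{\rm sh}=\big\langle-u_4+\tfrac12\nabla u_3\cdot M(-i\partial_t)^{-1}\nabla u_3\big\rangle .$$
Here $X'$ is the response of $(\zeta,p)$ to $sG$.

We evaluate these by Parseval's formula. For a quadratic $F$ and any of the multipliers $m$ above, the nonconstant harmonics contribute $\mathcal P[F_{ab}^*\,m(a+b)F_{ab}]$ to $\frac12\langle F\cdot m(-i\partial_t)F\rangle$, where
$$\mathcal P[Y]=\tfrac14\sum_jY(\nu_j,\nu_j)I_j^2+\sum_\pm Y(\nu_1,\pm\nu_2)I_1I_2 .$$
In the last sum we write $\sigma=\pm\nu_1\nu_2$, so that $\sigma^2=q$.

### 4.1 The radial and mixed terms

Up to a phase, $s=\sqrt{2\rho_0}\cos t$. The term $\frac32s^4$ and the harmonic $3\rho_0\cos2t$ of $3s^2$ contribute $(\frac94+\frac34)\rho_0^2$. Therefore
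$$\begin{aligned}B_{\rm rad}&=3\rho_0^2+3\rho_0K+\tfrac12(K+2U)^2-\tfrac12(3\rho_0+2K+U)^2+\mathcal P[Y]\\&=-\tfrac32n^2-3\rho_0U+\tfrac32U^2+\mathcal P[Y],\end{aligned}\tag{11}$$
where $Y(a,b)=|\ell_{ab}|^2+|G_{ab}|^2/((a+b)^2-1)$. By (9) and (10),
$$Y(\nu_1,\nu_1)=(9-4q)\frac{9x^2+10x-3}{4x-1},$$
$$\sum_\pm Y(\nu_1,\pm\nu_2)=\sum_\pm(3-2\sigma)\big((3+2\sigma)^2+2\sigma\big)=54-32q .$$

Next write $s=s_++s_-$, where $s_\pm$ has frequency $\pm1$ and $|s_\pm|^2=\rho_0/2$. By (8),
$$X'_{-b}=-\sum_{a,\pm}\frac{G_{ab}\,s_\pm z_a}{\Delta'(b)(a+b\pm1)},\qquad\text{so}\qquad B_{\rm mix}=\rho_0\sum_jI_j\sum_b\frac{(\nu_j+b)|G_{\nu_jb}|^2}{\Delta'(b)\big(1-(\nu_j+b)^2\big)}.$$
For $j=1$, the term $b=-\nu_1$ vanishes, and the terms $b=\pm\nu_2$ equal $(x+\sigma)(3-2\sigma)/(2x-1)$. The coefficient of $\rho_0I_1$ in $B+\frac32n^2$ is therefore
$$3(3-x-2q)+\frac{6x-4q}{2x-1}-\frac{(9-4q)(3x-1)^2}{(2x-1)(4x-1)}=q\chi(x).$$
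This identity and those below use only $q=x(1-x)$, so they also hold with $y$ in place of $x$.

### 4.2 The shape term

For a symmetric matrix $P$, put $L_P=\sum P_{ij}\partial_i\partial_j$, and define the constant vector and the number
$$f_P=\nabla L_Pu_3,\qquad h(P)=L_P\det\nabla^2u_3 ,$$
where $\nabla^2$ denotes the Hessian. The symmetric part of $v_{\nu_j}v_{\nu_j}^*$ is $x_j+A$, so $\langle\nabla u_3\rangle=\sum_jI_jf_{x_j+A}$. Hence
$$B_{\rm sh}=\tfrac12\sum_{j,k}D(x_j,x_k)I_jI_k-\tfrac14\sum_jC(x_j,x_j)I_j^2-C(x,y)I_1I_2+\mathcal P\Big[\frac{S(a,b)}{\Delta(a+b)}\Big],\tag{12}$$
where
$$D(x,x')=f_{x+A}\cdot\Lambda^{-1}f_{x'+A},\qquad C(x,x')=L_{x+A}L_{x'+A}u_4,$$
$$S(a,b)=(\nabla u_3)_{ab}^*\,N(a+b)\,(\nabla u_3)_{ab}.$$

**The terms $D$ and $C$.** In complex derivatives, $L_{x+A}=(4x+6)\partial\bar\partial-3\alpha(\partial^2+\bar\partial^2)$, and
$$\partial\bar\partial u_3=-\tfrac34\operatorname{Re}(\mu_{21}\zeta),\qquad\partial^2u_3=-\tfrac38(5\mu_{30}\zeta+\mu_{21}\bar\zeta).\tag{13}$$
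Let $\mathbf k$ be $\bar\kappa$ regarded as a real vector. Section 3.1 gives $\bar\mu_{21}=-\frac23\Lambda\mathbf k$ and $\alpha(5\mu_{30}+\bar\mu_{21})=6\mu_{21}+33\beta\kappa$. With (6), it follows that
$$f_1=2\Lambda\mathbf k,\qquad f_A=(11q-6\Lambda)\mathbf k,\qquad|\mathbf k|^2=\frac{\theta+1}3,\qquad\mathbf k\cdot\Lambda\mathbf k=\frac{3\theta}4+\frac q3 .\tag{14}$$
Since $\Lambda^2=3\Lambda-q$, this evaluates every scalar product of the $f_P$ that we need. In particular,
$$D=\big(3\theta+\tfrac43q\big)xx'+\big((\tfrac{22}3q-9)\theta+\tfrac{10}3q\big)(x+x')+\big(27-\tfrac{55}4q\big)\theta+89q-\tfrac{121}3q^2 .$$
Also $\partial^4u_4=\frac{105}{16}\mu_{40}$, $\partial^3\bar\partial u_4=\frac{15}{16}\mu_{31}$ and $\partial^2\bar\partial^2u_4=\frac9{16}\mu_{22}$. So (7) gives
$$C=(9\theta+9+4q)xx'+\big((10q-9)\theta+16q-9\big)(x+x')+\big(81-\tfrac{213}4q\big)\theta+81+39q-37q^2 .$$

**The term $S$.** By (13),
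$$\det\nabla^2u_3=\tfrac9{16}\Big[\big(|\mu_{21}|^2-25|\mu_{30}|^2\big)|\zeta|^2+2\operatorname{Re}\big((\mu_{21}^2-5\mu_{30}\bar\mu_{21})\zeta^2\big)\Big].$$
Using (7), we find
$$h(1)=(33q-54)\theta-16q,\qquad h(A)=(32q-54)\theta-16q-6q^2 .\tag{15}$$

Let $u_{ijk}$ be the real third derivatives of $u_3$. Consider the symmetric trilinear form on matrices
$$[P,Q,T]=\sum u_{ijk}\,u_{i'j'k'}\,P_{ii'}Q_{jj'}T_{kk'} .$$
For symmetric $P$ and $T$,
$$[P,P,T]=f_P\cdot Tf_P-h(T)\det P,\qquad[J,J,T]=h(T).\tag{16}$$
By linearity it suffices to check this for $T=ww^T$. With $F=\nabla^2u_3(w)$, the claims are then the $2\times2$ identities
$$\operatorname{tr}\big((FP)^2\big)=(\operatorname{tr}FP)^2-2\det(FP),\qquad\operatorname{tr}(FJFJ^T)=2\det F .$$

Because $v_av_a^*=N(a)$, we have $S(a,b)=[N(a),N(b),N(-a-b)]$. Transposing all three matrices leaves the bracket unchanged, so the terms odd in $J$ vanish.

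Put $e=a^2+ab+b^2$ and $d=a^2b^2(a+b)^2$. The three frequencies have sum $0$, and their pairwise products have sum $-e$. Their squares have elementary symmetric functions $2e,e^2,d$. Expanding the bracket and applying (16) gives
$$S=d\big(|f_1|^2-h(1)\big)+e^2\big(f_1\cdot Af_1-h(A)\big)+2e\big(|f_A|^2-qh(1)+2h(A)\big)+f_A\cdot Af_A-qh(A).$$
By (14) and (15), this says $3S=S_3d+S_2e^2+S_1e+S_0$, with
$$\begin{aligned}S_3&=(189-103q)\theta+56q,&S_1&=(44q^2+42q-162)\theta-48q+2q^2,\\S_2&=(162-87q)\theta+48q+22q^2,&S_0&=\big(243q-\tfrac{549}4q^2\big)\theta+315q^2-103q^3 .\end{aligned}$$

### 4.3 Adding up

For $(a,b)=(\nu_1,\pm\nu_2)$ we have $e=1+\sigma$, $d=q(1+2\sigma)$ and $\Delta(a+b)=\sigma(2+5\sigma)$. By (11) and (12), the coefficient of $I_1I_2$ in $B+\frac32n^2$ is the sum of the three quantities
$$3(3-x-2q)(3-y-2q)+54-32q=72-59q+12q^2,$$
$$(D-C)(x,y)=\big(\tfrac{185}6q-54\big)\theta-72+\tfrac{85}3q-6q^2,$$
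$$\begin{aligned}\sum_\pm\frac S\Delta&=\frac23\cdot\frac{qS_3+(1+5q)S_2+3S_1+5S_0}{25q-4}\\&=\frac23\cdot\frac{\big(-324+2253q-\frac{4369}4q^2\big)\theta-96q+1899q^2-405q^3}{25q-4}.\end{aligned}$$
Their sum is $q\psi$.

For $a=b=\nu_1$ we have $e=3x$, $d=4x^3$ and $\Delta(2\nu_1)=3x(5x-1)$. The coefficient of $\frac14I_1^2$ is the sum of
$$6(3-x-2q)^2+(9-4q)\frac{9x^2+10x-3}{4x-1},$$
$$(2D-C)(x,x)=\Big(\frac q{12}(112x+309)-3(x+3)^2\Big)\theta-9(x^2-2x+9)+\frac q3(127x^2-187x+417),$$
$$\frac S\Delta=\frac{\big(27(28x^2+45x-9)-\frac q4(2176x^2+2055x+45)\big)\theta+q(171+20x+622x^2-301x^3)}{9(5x-1)}.$$
The terms containing $\theta$ add up to $q\theta P_1(x)/(9(5x-1))$. The remaining terms add up to $q$ times
$$\frac{55x^2-43x+201}3-\frac{4(9x^2+7x-3)}{4x-1}+\frac{171+20x+622x^2-301x^3}{9(5x-1)}=\frac{4P_1(x)+\dfrac{4xP_2(x)}{4x-1}}{9(5x-1)}.$$
Since $\theta+4=\tau$, the total is $q\varphi(x)$. This proves Proposition 2 and completes the proof of Theorem 1. ∎

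As a check, the terms proportional to $\tau$ reproduce the coefficients found in [6] for the restricted problem.

## 5. Exponential stability

The same formulas give Yu's companion results [13, Theorems 7.1 and 7.4]. We quote the two general theorems on analytic elliptic equilibria that Yu also uses. Both concern orbits starting in $\mathcal U_\delta$ with $\delta$ small, and $\gamma$ denotes a positive constant.

**(N1)** [7] If $\omega$ is $\upsilon$-Diophantine, then $|\rho(t)-\rho(0)|=O(\delta^3)$ for $|t|\le\gamma\exp(\gamma\delta^{-1/(\upsilon+1)})$. In coordinates normalised to degree five the drift is $O(\delta^6)$, since the approximate integrals of [7] then agree with the actions through degree five.

**(N2)** [3] Suppose there is no resonance of order at most four. Suppose also that the normal form is *directionally quasi-convex*: $n$ and $B$ have no common zero $\rho\ne0$ with all $\rho_j\ge0$. Then there are $a,b>0$ such that $|\rho(t)-\rho(0)|=O(\delta^a)$ for $|t|\le\gamma\exp(\gamma\delta^{-b})$.

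**Theorem 5.** *For almost every $\beta<1/27$, the conclusion of (N1) holds for every $\upsilon>2$. Under (1), the normal form is directionally quasi-convex if and only if*
$$\big[\varphi(x)+8x(y-x)\chi(x)\big]\,\big[y^2\varphi(x)+4q\psi+x^2\varphi(y)\big]>0.\tag{17}$$
*So the conclusion of (N2) holds on this open set of masses, which is Yu's set $\Omega_{dqc}$. It contains all masses satisfying (1) with $\beta>1/36$.*

*Proof.* The first statement follows from Lemma 4. By (3), the rays of the cone $\{n=0,\ \rho_j\ge0\}$ are given by $I_1=1$ and $I_2=\xi\in[0,x/y]$. On them $B/q$ equals
$$\mathcal R(\xi)=2(y-x)(x-y\xi)\big(\chi(x)+\chi(y)\xi\big)+\tfrac14\varphi(x)+\psi\xi+\tfrac14\varphi(y)\xi^2 .$$
Condition (17) says that $\mathcal R(0)\mathcal R(x/y)>0$. It therefore suffices to show that $\mathcal R$ is positive when $x>\frac14$ and monotone when $x<\frac14$.

If $x>\frac14$, that is $\beta>1/36$, then $\chi(x),\chi(y),\varphi(x),\varphi(y),\psi$ are all positive, and so is $\mathcal R$.

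For the other cases, note that $|x-2y\xi|\le x$ and
$$\mathcal R'=2(y-x)\big[-y\chi(x)+(x-2y\xi)\chi(y)\big]+\psi+\tfrac12\varphi(y)\xi .$$
If $\frac15<x<\frac14$, then $-\chi(x)>\chi(y)>0$, $\psi>0$ and $\varphi(y)>0$. Hence $\mathcal R'>0$.

If $x<\frac15$, put $\theta_+=\max(\theta,0)$. Since $0<\chi(y)<1$, the first term of $\mathcal R'$ is less than $14/(1-4x)+2q$. From $\theta\ge-4q/9$ and $0<4-25q\le4(1-4x)$ we get
$$\psi\le-\frac{88+650q+43\theta_+}{6(1-4x)}.$$
Finally, $y>\frac45$ gives $\xi/2<q$ and $0<\varphi(y)<19\tau+25\le101+19\theta_+$. Altogether,
$$\mathcal R'<-108q-7\theta_++(103+19\theta_+)q<0 .\qquad∎$$

Yu also classifies the convex and quasi-convex cases and discusses steepness. The stability theorems do not need those results, and we have not reproved them.
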